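# Retakh's theorem for exact ∞-categories via the plus construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Børve and Trygsland showed that the spaces of $n$-extensions in an exact ∞-category form an Ω-spectrum, functorially in both end terms. Their proof passes through Klemenc's stable hull. We give a short proof from the axioms that uses no embedding theorem. The point is that splicing with a short exact sequence is the suspension of Grothendieck's plus construction, and that each iteration of the plus construction changes a representable presheaf by a term in a single degree.

## 1. Introduction

Let $\mathcal C$ be an exact ∞-category in the sense of Barwick [Ba], small with respect to a fixed universe. Write $E^n(b,a)$ for the space $\mathscr{E}xt^n_{\mathcal C}(b,a)$ of $n$-extensions of $b$ by $a$ defined in [BT]. The definition is recalled in §2. We prove the following.

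**Theorem** ([BT, Theorem 4.3]). *There is a functor $\mathbf{Ext}\colon\mathcal C^{\mathrm{op}}\times\mathcal C\to\mathrm{Sp}$ with equivalences*
$$\Omega^\infty\Sigma^n\,\mathbf{Ext}(b,a)\simeq E^n(b,a)\qquad(n\ge 0),$$
*natural in $a$ and $b$.*

**Previous work.** Retakh [Re] proved that the extension spaces of an abelian category form an Ω-spectrum. Neeman and Retakh [NR] extended this to a setting of Waldhausen categories.

For exact ∞-categories, the only proof I know is that of Børve and Trygsland. It embeds $\mathcal C$ in Klemenc's stable hull [Kl]. It then uses the extension-closedness of this embedding, a calculus of fractions and the structure of the acyclic objects to replace $n$-extensions in the hull by $n$-extensions in $\mathcal C$. Finally it compares $n$-extensions in the hull with maps $b\to\Sigma^na$.

Saunier–Winges [SW] and Nielsen–Winges [NW] have since given further treatments of the hull. For exact dg categories, Chen [Ch, Proposition 6.24] identified the higher extension *groups* with derived Ext groups, using effaceability.

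**What is new.** The new contribution is the proof, which rests on an explicit formula. For an additive presheaf of spectra $F$ on $\mathcal C$, put
$$PF(b)=\operatorname*{colim}_{k\rightarrowtail e\twoheadrightarrow b}\operatorname{fib}\bigl(F(e)\to F(k)\bigr).$$
Let $h_a$ be the presheaf of connective spectra represented by $a$. We show that
$$E^n(-,a)\simeq\Omega^\infty\Sigma^nP^nh_a,$$
and that the cofibre of $P^nh_a\to P^{n+1}h_a$ is concentrated in degree $-n-1$. The theorem follows with $\mathbf{Ext}(-,a)=\operatorname{colim}_nP^nh_a$.

Once the definition is unwound, the proof consists of three short lemmas (§3). It uses neither the stable hull nor any theorem about sheaves, and no diagram of $n$-extensions appears. The comparison with the stable hull, which is the main step in [BT], becomes a corollary (§4).

**Credit for ingredients.** The operator $P$ is the plus construction [SGA4, Exposé II] for the topology generated by deflations. See [AS] for plus constructions in ∞-categories. This topology and its weakly effaceable functors come from the classical Gabriel–Quillen embedding; see [KL]. The fact that the object $R_s$ in Lemma 3 is a sieve appears in [NW, proof of Theorem 2.7]. We prove everything we need about these notions.

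## 2. Conventions and the definition of $E^n$

### Exact sequences

We say *deflation* for what [BT] call a fibration. The ∞-category $\mathcal C$ is additive, and its axioms include the following.

* Equivalences and the maps $c\to0$ are deflations, and deflations are closed under composition. Pullbacks of deflations exist and are deflations.
* The fibre square of a deflation is also a pushout. These squares are the *exact sequences*.

Let $\mathcal X$ be the ∞-category of exact sequences $s=(k_s\to e_s\to q_s)$, with its three functors $k,e,q\colon\mathcal X\to\mathcal C$. Forgetting $k_s$ identifies $\mathcal X$ with the full subcategory of deflations in $\operatorname{Fun}(\Delta^1,\mathcal C)$.

Thus $q$ is a cartesian fibration, and its fibre $\mathcal X_b$ is the full subcategory of deflations in $\mathcal C_{/b}$. This fibre has the terminal object $1_b=(0\to b\to b)$. It also has binary products, given by $e_s\times_be_t\to b$.

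### General facts

We use four standard facts, none of which concerns exact structures. Write $y_c=\operatorname{Map}(-,c)$, and write $|I|$ for the classifying space of $I$.

**(F1)** A functor $I\to J$ is cofinal if every $I\times_JJ_{j/}$ is weakly contractible [HTT, 4.1.3.1]. In particular, right adjoints are cofinal. A nonempty ∞-category with binary products is weakly contractible, by the natural zigzag $t\leftarrow t\times t_0\to t_0$. Its opposite is sifted, because the diagonal of the opposite is a right adjoint.

**(F2)** For a functor $u\colon I\to J$, let $u^*$ be restriction of presheaves of spaces or spectra, and let $u_!$ be its left adjoint. If $u$ is a cartesian fibration, then $(u_!G)(j)\simeq\operatorname{colim}_{I_j^{\mathrm{op}}}G$ [HTT, 4.3.3.10].

**(F3)** The functor $\Omega^\infty$ preserves sifted colimits of connective spectra [HA, 1.4.3.9].

**(F4)** Let $\mathcal A$ be the stable ∞-category of additive functors $\mathcal C^{\mathrm{op}}\to\mathrm{Sp}$. Limits, colimits and homotopy groups in $\mathcal A$ are taken pointwise. The functor $\Omega^\infty$ identifies the connective objects of $\mathcal A$ with the presheaves of spaces that preserve finite products [GGN, Corollary 2.10]. Hence $y_c=\Omega^\infty h_c$ for a connective $h_c\in\mathcal A$, functorially in $c$. The Yoneda lemma gives a natural equivalence of spectra $\hom(h_c,F)\simeq F(c)$.

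### The spaces of extensions

A span $\mathcal C\xleftarrow{q}X\xrightarrow{k}\mathcal C$ acts on presheaves of spaces by $\Phi_X=q_!k^*$. Suppose that $q$ is a cartesian fibration and that $k$ restricts to a cocartesian fibration on each fibre $X_b$ of $q$. Let $X_{b,a}$ be the fibre of $X$ over $(b,a)$. Then
$$(\Phi_Xy_a)(b)\simeq\operatorname*{colim}_{x\in X_b^{\mathrm{op}}}\operatorname{Map}(kx,a)\simeq|X_b\times_{\mathcal C}\mathcal C_{/a}|\simeq|X_{b,a}|.\tag{1}$$
The first equivalence is (F2). The second computes a colimit of spaces by its category of elements [HTT, 3.3.4.6]. The third holds because cocartesian transport is left adjoint to the inclusion of $X_{b,a}$.

If $X$ is a bifibration [HTT, §2.4.7], these hypotheses hold and $X_{b,a}$ is already a space. In that case $(b,a)\mapsto(\Phi_Xy_a)(b)$ is the bifunctor that $X$ classifies.

The composite $X\lozenge X'$ of two bifibrations is the localisation of $X\times_{\mathcal C}X'$ at the maps inverted by both outer legs. It is again a bifibration [AF, Lemma 5.2.1]. Pullback and pushout of exact sequences make $(q,k)\colon\mathcal X\to\mathcal C\times\mathcal C$ a bifibration. This amounts to the elementary fact that the left square of a map of exact sequences is a pushout exactly when the map on quotients is invertible, together with its dual [Kl, Proposition A.1]. These two citations serve only to make the following definition meaningful.

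**Definition** [BT, §3]. Put $E^0=\operatorname{Map}$. For $n\ge1$, let $E^n$ be the bifunctor classified by $\mathcal X^{\lozenge n}$.

**Lemma 1.** *Let $\Phi=\Phi_{\mathcal X}$. Then $E^n(-,a)\simeq\Phi^ny_a$, naturally in $a$.*

*Proof.* Let $(X,q,k)$ and $(X',q',k')$ be spans, with $q'$ a cartesian fibration. Let $\rho$ and $\rho'$ be the projections from $X\times_{\mathcal C}X'$ to $X$ and $X'$. Since $\rho$ is the pullback of $q'$ along $k$, (F2) shows that the base change map $\rho_!\rho'^*\to k^*q'_!$ is an equivalence. Hence
$$\Phi_{X\times_{\mathcal C}X'}=q_!\rho_!\rho'^*k'^*\simeq\Phi_X\Phi_{X'}.$$
For a localisation $\ell$, the functor $\ell^*$ is fully faithful, so $\ell_!\ell^*\simeq\mathrm{id}$. Localising a span at maps inverted by both legs therefore does not change its action. Thus $\Phi_{X\lozenge X'}\simeq\Phi_X\Phi_{X'}$ for bifibrations $X$ and $X'$, and the lemma follows by induction. ∎

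## 3. Proof of the theorem

For $F\in\mathcal A$, define presheaves of spectra $\check F$ on $\mathcal X$ and $PF$ on $\mathcal C$ by
$$\check F(s)=\operatorname{fib}\bigl(F(e_s)\to F(k_s)\bigr),\qquad PF=q_!\check F.$$
By (F2), we have $PF(b)=\operatorname{colim}_{s\in\mathcal X_b^{\mathrm{op}}}\check F(s)$. Since $\check F(1_b)=F(b)$, restricting the unit $\check F\to q^*PF$ along $b\mapsto1_b$ gives a natural map
$$\eta\colon F\to PF.$$

For $x\in\pi_i\check F(s)$, write $[x]$ for its image in $\pi_iPF(q_s)$. If $\varphi\colon t\to s$ is a map in $\mathcal X$ lying over $f\colon q_t\to q_s$, naturality of the unit gives
$$f^*[x]=[\varphi^*x].\tag{2}$$

The first lemma identifies splicing with $\Sigma P$.

**Lemma 2.** *There is a natural equivalence $\Sigma PF\simeq q_!k^*F$ for $F\in\mathcal A$. If $F$ is connective, then so is $\Sigma PF$, and $\Omega^\infty\Sigma PF\simeq\Phi\,\Omega^\infty F$ naturally in $F$.*

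*Proof.* The functor $e\colon\mathcal X_b\to\mathcal C$ has a right adjoint, which sends $c$ to the projection $c\oplus b\to b$. Hence $e^{\mathrm{op}}$ is a right adjoint, and so it is cofinal. Since $0$ is terminal in $\mathcal C^{\mathrm{op}}$,
$$(q_!e^*F)(b)\simeq\operatorname*{colim}_{\mathcal C^{\mathrm{op}}}F\simeq F(0)\simeq0.$$
Applying $q_!$ to the cofibre sequence $e^*F\to k^*F\to\Sigma\check F$ proves the first claim.

If $F$ is connective, then $q_!k^*F$ is pointwise a colimit of connective spectra, so it is connective. Each $\mathcal X_b^{\mathrm{op}}$ is sifted by (F1). By (F3), the canonical map $q_!k^*\Omega^\infty F\to\Omega^\infty q_!k^*F$ is an equivalence. ∎

We will use the following observation twice.

**(∗)** Let $A\to B\to C$ be a sequence of connective spectra, with a nullhomotopy of the composite, which $\Omega^\infty$ takes to a fibre sequence. Then $A\to\operatorname{fib}(B\to C)$ is an isomorphism on $\pi_i$ for $i\ge0$, because $\Omega^\infty$ preserves fibres. The target is $(-1)$-connective, so the cofibre of this map is concentrated in degree $-1$. This cofibre is also the fibre of $\operatorname{cofib}(A\to B)\to C$.

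Although $\mathcal X_b^{\mathrm{op}}$ need not be filtered, the next lemma shows that the colimit defining $P$ behaves like a filtered one.

**Lemma 3.** *For $F\in\mathcal A$, the canonical map of abelian groups*
$$\operatorname*{colim}_{s\in\mathcal X_b^{\mathrm{op}}}\pi_i\check F(s)\longrightarrow\pi_iPF(b)$$
*is an isomorphism, and every element of the target has the form $[x]$. Moreover, $PF$ is additive.*

*Proof.* For $s\in\mathcal X_b$, let $R_s=\operatorname{cofib}(h_{k_s}\to h_{e_s})$. This is a connective object of $\mathcal A$ with a map to $h_b$, functorially in $s$. By (F4),
$$\check F(s)\simeq\hom(R_s,F),$$
naturally in $s$.

Since $s$ is a pullback square, (∗) shows that $N_s=\operatorname{fib}(R_s\to h_b)$ is concentrated in degree $-1$. The space of maps $R_t\to R_s$ over $h_b$ is either empty or equivalent to $\operatorname{Map}(R_t,N_s)$. The latter is contractible because $R_t$ is connective. So the full subcategory $\mathcal R_b\subseteq\mathcal A_{/h_b}$ spanned by the $R_s$ is equivalent to a poset. Its opposite is directed, since $R_{s\times t}$ lies below both $R_s$ and $R_t$.

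For each $s$, the full subcategory $\{t:R_t\le R_s\}$ of $\mathcal X_b$ contains $s$ and is closed under binary products. It is therefore weakly contractible. By (F1), the functor $\mathcal X_b^{\mathrm{op}}\to\mathcal R_b^{\mathrm{op}}$ is cofinal. The diagram $\check F$ factors through this functor, so the colimits of both $\check F$ and $\pi_i\check F$ can be computed over the directed poset $\mathcal R_b^{\mathrm{op}}$. Homotopy groups commute with directed colimits, which proves the first sentence.

For additivity, note first that $PF(0)=0$, since $k_s\to e_s$ is invertible for $s\in\mathcal X_0$. Now let $b=b_1\oplus b_2$ and $s\in\mathcal X_b$. The pullbacks $s_j$ of $s$ to $b_j$ give a map $s_1\oplus s_2\to s$ in $\mathcal X_b$, and $\check F(s_1\oplus s_2)\simeq\check F(s_1)\oplus\check F(s_2)$. By (2), every $\xi\in\pi_iPF(b)$ therefore has the form $\mathrm{pr}_1^*\xi_1+\mathrm{pr}_2^*\xi_2$. Since $PF(0)=0$, such a sum restricts to $\xi_j$ on $b_j$. Hence $PF(b)\to PF(b_1)\times PF(b_2)$ is an equivalence. ∎

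Thus $P$ is an endofunctor of $\mathcal A$. It preserves colimits, because $F\mapsto\check F$ and $q_!$ do. In particular it commutes with shifts and cofibres.

Call $Q\in\mathcal A$ *effaceable of degree $m$* if

* $\pi_iQ=0$ for $i\ne m$, and
* every element of every group $\pi_mQ(c)$ restricts to zero along some deflation $c'\to c$.

**Lemma 4.**

(a) *The cofibre of $\eta\colon h_a\to Ph_a$ is effaceable of degree $-1$.*

(b) *If $Q$ is effaceable of degree $m$, then $PQ$ is effaceable of degree $m-1$.*

*Proof.* First let $F$ be any connective object of $\mathcal A$. By Lemma 2, $PF$ is $(-1)$-connective. Consider a class $[x]\in\pi_{-1}PF(b)$, with $x\in\pi_{-1}\check F(s)$, and let $p\colon e_s\to b$ be the deflation of $s$. There is a map $\varphi\colon1_{e_s}\to s$ over $p$ which is the identity on middle terms. Since
$$\varphi^*x\in\pi_{-1}\check F(1_{e_s})=\pi_{-1}F(e_s)=0,$$
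formula (2) gives $p^*[x]=0$. So every class in $\pi_{-1}PF$ is killed by a deflation. In both (a) and (b), it remains only to examine the degrees $i\ge0$.

(a) Each $s\in\mathcal X_b$ is a pushout square. By (∗), the map $h_a(b)=\check h_a(1_b)\to\check h_a(s)$ is an isomorphism on $\pi_i$ for $i\ge0$. For these $i$, the diagram $\pi_i\check h_a$ on $\mathcal X_b^{\mathrm{op}}$ is therefore constant, and Lemma 3 shows that $\pi_i\eta$ is an isomorphism. So the cofibre of $\eta$ is $\pi_{-1}Ph_a$, placed in degree $-1$.

(b) By shifting, we may assume that $m=0$. Then $\pi_i\check Q(s)=0$ for $i>0$, and $\pi_0\check Q(s)$ is naturally a subgroup of $\pi_0Q(e_s)$. Given $s\in\mathcal X_b$ and $x\in\pi_0\check Q(s)$, choose a deflation $e'\to e_s$ that kills $x$. The composite $e'\to e_s\to b$ is a deflation. It defines an object $t\in\mathcal X_b$ and a map $t\to s$ that kills $x$, so $[x]=0$. By Lemma 3, $\pi_iPQ=0$ for all $i\ge0$. ∎

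**Proof of the Theorem.** Define an endofunctor $L$ of $\mathcal A$ by
$$LF=\operatorname{colim}\bigl(F\xrightarrow{\ \eta\ }PF\xrightarrow{\ P\eta\ }P^2F\xrightarrow{\ P^2\eta\ }\cdots\bigr),$$
and set $\mathbf{Ext}(b,a)=(Lh_a)(b)$. This is a functor $\mathcal C^{\mathrm{op}}\times\mathcal C\to\mathrm{Sp}$ by construction.

Let $Q$ be the cofibre of $\eta\colon h_a\to Ph_a$. The cofibre of $P^m\eta\colon P^mh_a\to P^{m+1}h_a$ is $P^mQ$, which is concentrated in degree $-m-1$ by Lemma 4. So $P^m\eta$ is an isomorphism on $\pi_i$ for $i\ge-m$. Hence $P^nh_a\to Lh_a$ is an isomorphism on $\pi_i$ for $i\ge-n$, and
$$\Omega^\infty\Sigma^nLh_a\;\simeq\;\Omega^\infty(\Sigma P)^nh_a\;\simeq\;\Phi^ny_a\;\simeq\;E^n(-,a).$$
The second equivalence is Lemma 2, applied $n$ times, and the third is Lemma 1. All three are equivalences of presheaves, natural in $a$. ∎

## 4. Consequences

The proof of the theorem is complete. We now deduce the other principal results of [BT]. The first recovers Retakh's original formulation.

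**Corollary 5** (cf. [BT, Proposition 3.5]). *For $n\ge1$, the space $E^n(b,a)$ is the classifying space of the category of Yoneda $n$-extensions $a\rightarrowtail e_1\to\cdots\to e_n\twoheadrightarrow b$. These classifying spaces, together with $\operatorname{Map}(b,a)$, therefore form an Ω-spectrum.*

*Proof.* The category in question is the fibre $Y_{b,a}$ of the $n$-fold fibre product $Y=\mathcal X\times_{\mathcal C}\cdots\times_{\mathcal C}\mathcal X$. Cartesian and cocartesian fibrations are each closed under pullback and composition, so $Y$ satisfies the hypotheses of (1). The proof of Lemma 1 gives $\Phi_Y\simeq\Phi^n$. Thus $|Y_{b,a}|\simeq(\Phi^ny_a)(b)\simeq E^n(b,a)$. ∎

For the second, recall the construction of the stable hull [Kl], in the form given in [SW, §3]. Let $\mathcal A^f\subseteq\mathcal A$ be the stable subcategory generated by the $h_c$. Let $\mathrm{Ac}\subseteq\mathcal A^f$ be the stable subcategory generated by the objects $D_s=\operatorname{cofib}(R_s\to h_{q_s})$. The stable hull is the Verdier quotient $\mathcal H=\mathcal A^f/\mathrm{Ac}$. Let $j\colon\mathcal C\to\mathcal H$ be the functor $c\mapsto h_c$.

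We use the general formula for maps in a Verdier quotient [NS, Theorem I.3.3]:
$$\hom_{\mathcal H}(U,V)\simeq\operatorname*{colim}_{Z\in\mathrm{Ac}_{/V}}\hom\bigl(U,\operatorname{cofib}(Z\to V)\bigr),\tag{3}$$
where the colimit is filtered.

**Corollary 6** (cf. [BT, Proposition 4.6 and Lemma 4.10]). *There is a natural equivalence $\mathbf{Ext}(b,a)\simeq\hom_{\mathcal H}(jb,ja)$. Hence $E^n(b,a)\simeq\operatorname{Map}_{\mathcal H}(jb,\Sigma^nja)$.*

*Proof.* The object $D_s=\Sigma N_s$ is concentrated in degree $0$, with
$$\pi_0D_s(c)=\operatorname{coker}\bigl(\pi_0\operatorname{Map}(c,e_s)\to\pi_0\operatorname{Map}(c,q_s)\bigr).$$
The class of a map $c\to q_s$ is killed by the deflation $c\times_{q_s}e_s\to c$. So $D_s$ is effaceable of degree $0$. By Lemma 4(b), $P^mD_s$ is concentrated in degree $-m$, and so $LD_s=0$. Since $L$ preserves colimits, it kills every colimit of objects of $\mathrm{Ac}$.

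Let $G=\hom_{\mathcal H}(j-,ja)\in\mathcal A$. By (3), the fibre of the natural map $h_a\to G$ is such a colimit. Hence $Lh_a\simeq LG$.

By construction, $j$ takes exact sequences to cofibre sequences. So $G(b)\to\check G(s)$ is an equivalence for every $s\in\mathcal X_b$. Therefore $\eta\colon G\to PG$ is an equivalence, and so is $G\to LG$. ∎

The case $n=0$ reproves Klemenc's theorem that $j$ is fully faithful.

**Corollary 7** (cf. [BT, Theorem 5.8]). *The groups $\mathbb E^n=\pi_0E^n$ satisfy*
$$\mathbb E^{n+1}(b,a)\cong\int^{c\in\mathrm h\mathcal C}\mathbb E^n(c,a)\otimes\mathbb E^1(b,c),$$
*naturally in $a$ and $b$. They are therefore the higher extension groups of Gorsky, Nakaoka and Palu* [GNP].

*Proof.* On connective spectra, $\pi_0$ preserves colimits. So Lemma 2, applied to $(\Sigma P)^nh_a$, gives
$$\mathbb E^{n+1}(b,a)\cong\operatorname*{colim}_{s\in\mathcal X_b^{\mathrm{op}}}\mathbb E^n(k_s,a)$$
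in abelian groups. For $n=0$ this reads $\mathbb E^1(b,c)\cong\operatorname{colim}_s\operatorname{Hom}_{\mathrm h\mathcal C}(k_s,c)$. Substitute this into the coend and exchange colimits. The additive co-Yoneda lemma turns the result into $\operatorname{colim}_s\mathbb E^n(k_s,a)$. ∎
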